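\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Sharp strong approximations of level exceedances of $t$-statistics\\ under short- and long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error rates for a large number $p$ of simultaneous $t$-tests are often computed as if the tests were independent. Hall and Wang justified this practice for $\kappa$-dependent data with three moments, by coupling the exceedances of a high level $t$ with those of independent statistics. We determine how far such a coupling can go. For stationary $\kappa$-dependent data with finite variance, some nonzero correlation and largest correlation $\rho$, the best coupling fails with probability $e^{o(t^2)}\min\{1,pe^{-t^2/(1+\rho)}\}$. The critical level is therefore $\{(1+\rho)\log p\}^{1/2}$. We then allow the data to depend also on a Gaussian vector with an arbitrary correlation matrix $(r_{ij})$, and show that only the \emph{squares} of its correlations enter the error. For stationary Gaussian copula sequences with polynomially decaying correlations, and any marginal law with finite variance, the square of the critical level is $\max\{(1+\rho)\log p,\log\sum_{i<j}r_{ij}^2\}$. The sample size need only grow faster than $\log p$.
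\end{abstract}

\noindent\textit{Keywords:} Gaussian interpolation; long-range dependence; moderate deviation; multiple testing; Poisson approximation; Student's $t$-statistic; total variation.

\section{Introduction}

A large-scale testing procedure typically computes $p$ Student statistics from samples of a much smaller size $n$, and acts only on those that exceed a high level $t$. Dependence among the statistics then matters only if it can be seen in the positions and values of the exceedances. Hall and Wang (2010) showed that often it cannot. For $\kappa$-dependent data with bounded third moments, and $\log p=o(n)$, they constructed independent statistics which, with high probability, have exactly the same exceedances as the true ones.

Their theorem raises three questions. The first is how low the level may be taken, or equivalently how many rejections may be treated as independent. The second is the true size of the error. The third is whether dependence of finite range is needed.

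We answer the first two by matching upper and lower bounds, with the third moment replaced by uniform integrability of the squares. For the third we use a model which contains theirs, and in which the data may also depend on a Gaussian vector with any correlation matrix. One would expect each pair of tests to add an error proportional to its correlation, as in the classical normal comparison lemma. In fact the contributions of different pairs are orthogonal, and so they add in squares. As a result, long memory does not move the critical level so long as the correlations are square summable. For slower polynomial decay we find the new critical level.

The proof interpolates between the given Gaussian vector and one with independent components. Along this path each statistic contains some independent noise, and the error is governed by how much an exceedance reveals about that noise. Because a $t$-statistic is a symmetric function of the sample, this amount can be bounded independently of $n$. The $t$-statistics are never approximated by normal variables, which is why $\log p=o(n)$ suffices.

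Poisson approximation for locally dependent events is treated by Arratia, Goldstein and Gordon (1989). For Gaussian variables, Berman (1964) compared maxima, and Holst and Janson (1990) approximated the number of exceedances; both bounds are linear in the covariances. Devroye, Mehrabian and Reddad (2018) showed that a Frobenius norm governs the total variation distance between \emph{uncensored} centred Gaussian vectors. Robustness of multiple testing to dependence is studied by Clarke and Hall (2009) and Datta and Dey (2026). Recent work on dependent self-normalized sums includes Su and Zhao (2026), Chernozhukov and Chetverikov (2026) and Wu, Guo and Zhou (2026). It gives Gaussian approximations for maxima and rectangles, whereas we control all events determined by a polynomially large number of exceedances. We know of no earlier bound in terms of squared correlations for this problem, even for normal data. Borrowed techniques are credited where they are used.

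\section{Results and applications}

\subsection{Model and main results}

From data $U_{ik}$, $1\le i\le p$, $1\le k\le n$, form $T_i=n^{1/2}\bar U_i/S_i$, where $\bar U_i=n^{-1}\sum_kU_{ik}$ and $S_i^2=n^{-1}\sum_k(U_{ik}-\bar U_i)^2$. We put $0/0=0$ and $\pm x/0=\pm\infty$ for $x>0$. Limits are taken as $n\to\infty$; the number $p$, the level $t$ and the law of the data may depend on $n$. We assume that
\begin{equation}\label{model}
U_{ik}=g_i(Z_{ik},X_{ik}),
\end{equation}
where:
\begin{itemize}
\item the vectors $(Z_{1k},\dots,Z_{pk})$ are independent $N(0,R)$, for a correlation matrix $R=(r_{ij})$;
\item the vectors $(X_{1k},\dots,X_{pk})$ are independent and identically distributed, are independent of the $Z_{ik}$, and have a dependency graph $\sim$: two disjoint sets of components are independent if no edge joins them;
\item each $g_i$ is measurable and nondecreasing in its first argument.
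\end{itemize}
Taking $R=I$ and $g_i(z,x)=x$ gives every $\kappa$-dependent array. Taking $U_{ik}=g_i(Z_{ik})$ gives every Gaussian copula with arbitrary marginals. We further assume that
\begin{gather}
E(U_{i1})=d_i,\quad \var(U_{i1})=1,\quad (U_{i1}-d_i)^2\text{ is uniformly integrable in $i$ and $n$},\label{mom}\\
t\to\infty,\qquad t^2=o(n),\qquad \log p=O(t^2),\qquad \max_i|d_i|=o(t/\sqrt n).\label{level}
\end{gather}

Let $T_1',\dots,T_p'$ be independent, with $T_i'$ distributed as $T_i$. Say that a coupling of $(T_i)$ and $(T_i')$ succeeds with tolerance $\eps\in[0,\infty]$ if the two sequences exceed $t$ at the same indices, and their values there are equal or differ by at most $\eps$. Let $\Delta_\eps(t)$ be the infimum over couplings of the probability of failure. Thus $\Delta_0$ is the total variation distance between the two exceedance processes, $\Delta_\infty$ is the distance between the two index sets, and $\Delta_\infty\le\Delta_\eps\le\Delta_0$. Define
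\begin{equation}\label{w}
\begin{gathered}
\rho_{ij}=\cov(U_{i1},U_{j1}),\qquad \rho_{ij}'=\cov\{E(U_{i1}\mid Z_{i1}),E(U_{j1}\mid Z_{j1})\},\\
\rho_{ij}^*=\max(0,\rho_{ij},\rho_{ij}'),\qquad w_{ij}=\exp\{-t^2/(1+\rho_{ij}^*)\}.
\end{gathered}
\end{equation}
If $i\not\sim j$ or $r_{ij}=0$, then $\rho^*_{ij}$ is simply $\max(0,\rho_{ij})$.

\begin{theorem}\label{thm1}
Assume \eqref{model}--\eqref{level}. Then
\begin{equation}\label{main}
\Delta_\eps(t)\le e^{o(t^2)}\Biggl\{\sum_{i<j,\ i\sim j}w_{ij}+\Biggl(\sum_{i<j,\ i\not\sim j}r_{ij}^2\,w_{ij}\Biggr)^{1/2}\Biggr\}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\eps=0$, and the smallest eigenvalue of $R$ is at least $e^{-o(t^2)}$;
\item[(b)] $\eps=0$, $R$ is arbitrary, and $U_{ik}=a_iZ_{ik}+X_{ik}$ with $a_i\ge a$ for a constant $a>0$;
\item[(c)] $R$ is arbitrary, $0<\eps\le1$, and $\log(n/\eps)\le e^{o(t^2)}$.
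\end{enumerate}
\end{theorem}

Case (b) includes all normal data. In case (c) the tolerance may be as small as any fixed negative power of $p$.

For $\kappa$-dependent data, let $\rho=\max_{i\ne j}\max(0,\rho_{ij})$. Assuming bounded third moments, $\rho<1$, $\log p=o(n)$ and $(1+\eta)(2\gamma^{-1}\log p)^{1/2}\le t=O(\sqrt{\log p})$, Hall and Wang obtained
\[
\Delta_0(t)\le e^{o(t^2)}\bigl(e^{-t^2/4}+pe^{-\gamma t^2/2}\bigr),\qquad \gamma=1+\tfrac14(1-\rho).
\]
Case (a), with $R=I$, gives for every $\kappa\le e^{o(t^2)}$
\begin{equation}\label{kappa}
\Delta_0(t)\le e^{o(t^2)}\,pe^{-\gamma^*t^2/2},\qquad \gamma^*=1+\frac{1-\rho}{1+\rho}=\frac2{1+\rho}.
\end{equation}
The next result shows that this is the true rate, even if only the indices are to be matched.

\begin{theorem}\label{thm2}
Assume \eqref{model}--\eqref{level}, with $R=I$ and a graph of maximal degree at most $e^{o(t^2)}$. Fix $\delta>0$, and let $\Lambda$ be the sum of $w_{ij}$ over the pairs $i<j$ with $|\rho_{ij}|\ge\delta$. Then
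\[
\Delta_\infty(t)\ge e^{-o(t^2)}\min(1,\Lambda).
\]
If $\Lambda\ge e^{\eta t^2}$ for a constant $\eta>0$, then $\Delta_\infty(t)\to1$.
\end{theorem}

In particular, let $U_{11},U_{21},\dots$ be any fixed stationary $\kappa$-dependent sequence, with zero mean, unit variance and at least one nonzero correlation. If $p\to\infty$ and \eqref{level} holds, then for every $\eps\in[0,\infty]$,
\begin{equation}\label{exact}
\Delta_\eps(t)=e^{o(t^2)}\min\bigl\{1,\ pe^{-t^2/(1+\rho)}\bigr\}.
\end{equation}
Moreover, $\Delta_\eps(t)$ tends to $0$ if $t^2\ge(1+\eta)(1+\rho)\log p$, and to $1$ if $t^2\le(1-\eta)(1+\rho)\log p$.

The second term of \eqref{main} also gives the correct critical level, whatever the marginal law.

\begin{theorem}\label{thm3}
Let $U_{ik}=g(Z_{ik})$ have zero mean and unit variance, with $g$ fixed and nondecreasing, and take the graph to be empty. Let $r_{ij}=r(|i-j|)$, where $r$ is a fixed correlation function, $r(\ell)=O(\ell^{-\beta})$ for some $\beta>0$, and $r(\ell)\ne0$ for some $\ell\ge1$. Put
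\[
\rho=\sup_{\ell\ge1}\rho_{1,1+\ell}\ge0,\qquad \Sigma_p=\sum_{1\le i<j\le p}r_{ij}^2,\qquad \tau^2=\max\{(1+\rho)\log p,\ \log\Sigma_p\}.
\]
Suppose that $p\to\infty$ and $t^2\asymp\log p=o(n)$, and fix $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] If $t^2\ge(1+\eta)\tau^2$, then the right-hand side of \eqref{main} tends to $0$.
\item[(ii)] If $t^2\le(1-\eta)\tau^2$, then $\Delta_\infty(t)\to1$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

Suppose that all means vanish. Any probability computed under independence, for an event determined by the statistics above $t$, is in error by at most $\Delta_0(t)$. At the Bonferroni level $t^2\sim2\log p$, the bound of Hall and Wang is $p^{-(1-\rho)/4+o(1)}$, whereas the true error in \eqref{exact} is $p^{-(1-\rho)/(1+\rho)+o(1)}$.

Stepwise procedures use lower levels. If $t$ is chosen so that $p^\theta$ exceedances are expected, then $t^2\sim2(1-\theta)\log p$. The earlier theorem covers $\theta<(1-\rho)/(5-\rho)$. By \eqref{kappa}, independence may be assumed for $\theta<(1-\rho)/2$, and by Theorem~\ref{thm2} this limit cannot be raised. For the value $\rho=0.1$ used by Hall and Wang, the limit on $\theta$ rises from about $0.18$ to $0.45$.

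Under long memory, with $|r(\ell)|=\ell^{-\beta+o(1)}$ in Theorem~\ref{thm3}, we have $\tau^2\sim\max(1+\rho,2-2\beta)\log p$. The critical value of $\theta$ is then
\[
\min\{(1-\rho)/2,\ \beta\}.
\]
A bound by $\sum|r_{ij}|w_{ij}$ would give $\beta/2$ in place of $\beta$. Stationarity is not needed for the upper bound. Since $\sum_{i<j}r_{ij}^2\le p\|R\|$, where $\|\cdot\|$ is the spectral norm, Theorem~\ref{thm1} covers $\theta<(1-\rho)/2$ for Gaussian copulas with $\|R\|\le p^{o(1)}$.

\subsection{Generalizations}

Theorem~\ref{thm1} extends to means with $\max_i|d_i|=O(t/\sqrt n)$, which are large enough to be detected. Put $t_i=t-\sqrt n\,d_i$, and replace $w_{ij}$ by
\[
\inf_{x,y\ge0}\exp\bigl\{-xt_i-yt_j+\tfrac12(x^2+2\rho^*_{ij}xy+y^2)\bigr\}.
\]
The proof is unchanged. Lemma~\ref{lem1} is stated for such means, and apart from the upper bounds that it supplies we use only $w_{ij}\ge e^{-Ct^2}$.

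Uniform integrability cannot be dropped. Take independent pairs of the form $(V+V',V-V')$, where $V$ is $N(0,\frac12)$, and $V'$ is independent of $V$, symmetric, of variance $\frac12$ and nonzero with probability $(np)^{-2}$. All correlations vanish. Yet with probability tending to one the two statistics in every pair coincide, so $\Delta_\infty(t)\to1$ at $t^2=\frac32\log p$.

Some cases remain unsettled. If $R$ is nearly singular and the model is not additive, we match the values only to within $\eps$. The lower bounds do not cover correlations that decay more slowly than every power, or data that are uncorrelated but dependent.

\section{Proof of Theorem \ref{thm1}}

\subsection{Step 1: Preliminaries}

We write $C,c$ for positive constants, which may change from line to line, and $h=t/\sqrt n\to0$. A quantity is \emph{negligible} if it is $O(e^{-Ct^2})$ for every $C$. By \eqref{level}, it remains so after multiplication by a power of $p$. For $x>0$,
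\begin{equation}\label{cone}
T_i>x\iff n^{1/2}\bar U_i>xS_i\iff \sum_kU_{ik}>\frac{x}{(1+x^2/n)^{1/2}}\Bigl(\sum_kU_{ik}^2\Bigr)^{1/2}.
\end{equation}
Put $A_i=\{T_i>t\}$. It suffices to couple the exceedances, since the remaining values can then be drawn from their conditional distributions.

\subsection{Step 2: Probabilities of joint exceedances}

The first lemma is a bivariate version of the moderate deviation theorem of Shao (1997), and uses the same kind of truncation.

\begin{lemma}\label{lem1}
Let $(V_k,V_k')$, $k\le n$, be independent copies of a pair $(V,V')$ whose law may depend on $n$. Suppose that $V,V'$ have unit variances, uniformly integrable squares, correlation $\rho$, and means $\mu h,\mu'h$ with $\mu,\mu'$ bounded. Let $T,T'$ be the two $t$-statistics. Then, for bounded $x,y\ge0$,
\begin{equation}\label{chern}
P(T>t,T'>t)\le\exp\bigl[t^2\{\psi(x,y)-x-y+o(1)\}\bigr],
\end{equation}
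where $\psi(x,y)=x\mu+y\mu'+\frac12(x^2+2\rho xy+y^2)$. If $\mu,\mu'\to0$ and $\rho\ge0$, then
\begin{equation}\label{two}
P(T>t,T'>t)=\exp\{-t^2/(1+\rho)+o(t^2)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat V=VI(|V|\le1/h)$, and define $\hat V'$ likewise. Uniform integrability gives
\[
P(|V|>1/h)=o(h^2),\qquad E\hat V=\mu h+o(h),\qquad E|\hat V|^3=o(1/h),
\]
and truncation changes second moments by $o(1)$. As $h\hat V$ and $h\hat V'$ are bounded, Taylor expansion yields
\begin{equation}\label{mgf}
n\log E\exp\{h(x\hat V+y\hat V')\}=t^2\{\psi(x,y)+o(1)\}.
\end{equation}

Fix a small $\delta>0$. The number of $k$ with $|V_k|>1/h$ is binomial with mean $o(t^2)$, so it exceeds $\delta^2t^2$ with negligible probability. Hoeffding's inequality, applied to $\min(V_k^2,C)$ with $C$ large, shows that $\sum V_k^2<(1-\delta)^2n$ has probability at most $e^{-cn}$, which is also negligible. Outside these events, the Cauchy--Schwarz inequality gives $|\sum(V_k-\hat V_k)|\le\delta t(\sum V_k^2)^{1/2}$. By \eqref{cone}, $T>t$ then implies $h\sum\hat V_k\ge(1-3\delta)t^2$ for large $n$. The same holds for $T'$. Markov's inequality and \eqref{mgf} give \eqref{chern} on letting $\delta\downarrow0$.

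The upper bound in \eqref{two} is the case $x=y=1/(1+\rho)$. For the lower bound, put $x=(1+\delta)/(1+\rho)$ and change the law of each pair by the density
\[
M^{-1}e^{hx(V+V')}I(|V|\le1/h,\ |V'|\le1/h).
\]
The same expansions show that $n\log M=t^2\{x^2(1+\rho)+o(1)\}$, that the new means are $h\{1+\delta+o(1)\}$, and that the new second moments tend to $1$. The density is bounded, so the squares remain uniformly integrable. Under the new law, therefore, $h\sum V_k/t^2$ and $h\sum V_k'/t^2$ tend to $1+\delta$ in probability, and both sample variances tend to $1$. Changing back,
\[
P(T>t,T'>t)\ge M^ne^{-2x(1+\delta)t^2-o(t^2)}=\exp\{-(1+\delta)^2t^2/(1+\rho)-o(t^2)\}.
\]
Let $\delta\downarrow0$.
\end{proof}

The lemma holds along every sequence of laws, so its conclusions are uniform over the pairs to which we apply it. Taking $V=V'$ gives $P(A_i)=e^{-t^2/2+o(t^2)}$. Replacing $t$ by $Ct$ shows that $P(T_i>t^2)$ is negligible.

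\subsection{Step 3: Removing the local dependence}

The next lemma is a version, for marked events, of a bound of Arratia, Goldstein and Gordon (1989).

\begin{lemma}\label{lem2}
If $Y_1,\dots,Y_p$ have dependency graph $\sim$, then the total variation distance between their joint law and the product of its marginals is at most
\[
2\sum_{i<j,\ i\sim j}\{P(Y_i\ne0,Y_j\ne0)+P(Y_i\ne0)P(Y_j\ne0)\}.
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $Y_i'$ be an independent copy of $Y_i$, let $V=(Y_j)_{j>i}$, and let $V^\circ$ be $V$ with the neighbours of $i$ set to zero. For $0\le F\le1$, put $F_0(y,v)=F(y,v)-F(0,v)$. Then
\[
EF(Y_i,V)-EF(Y_i',V)=EF_0(Y_i,V)-EF_0(Y_i',V).
\]
The right-hand side becomes zero if $V$ is replaced by $V^\circ$. Since $|F_0|\le1$ and $F_0(0,\cdot)=0$, this replacement costs at most the terms of the stated sum with first index $i$. Now make the components independent one at a time, and use the triangle inequality.
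\end{proof}

For $0\le u\le1$, let $P_u$ denote the model in which $R$ is replaced by $R_u=(1-u)I+uR$, and the rows $X_i=(X_{i1},\dots,X_{in})$ are made independent with their laws unchanged. Under $P_0$ the statistics are independent and have the required marginals.

The covariance of two nondecreasing functions of standard bivariate normal variables is nondecreasing in their correlation, and vanishes at zero. Hence the correlation of $U_{i1}$ and $U_{j1}$ under $P_u$ is at most $\max(0,\rho'_{ij})$. By \eqref{chern} with $x=y=1/(1+\rho_{ij}^*)$,
\begin{equation}\label{pairs}
P(A_i\cap A_j)+\sup_{0\le u\le1}P_u(A_i\cap A_j)\le e^{o(t^2)}w_{ij}.
\end{equation}

Apply Lemma~\ref{lem2} to $Y_i=T_iI(A_i)$, conditionally on all the $Z_{ik}$, and take expectations. The product of the conditional marginals is the conditional law under $P_1$. So the laws of the exceedances under $P$ and $P_1$ are within total variation distance
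\begin{equation}\label{local}
2\sum_{i<j,\ i\sim j}\{P(A_i\cap A_j)+P_1(A_i\cap A_j)\}\le e^{o(t^2)}\sum_{i<j,\ i\sim j}w_{ij}.
\end{equation}
This already proves \eqref{kappa}. It remains to compare $P_1$ with $P_0$.

\subsection{Step 4: Information carried by a symmetric statistic}

\begin{lemma}\label{lem3}
Let $0<s<1$. Let $W\sim N(0,(1-s)I_n)$, $N\sim N(0,I_n)$ and $X$ be independent, where $X$ has $n$ independent and identically distributed components. Put $Z=W+s^{1/2}N$. Let $Y$ be a symmetric function of the pairs $(Z_k,X_k)$, and let $\zeta=E(N\mid W,Y)$. Then
\[
E\exp(|\zeta|^2/8)\le K^{1/2},\qquad K=e^{4/s}.
\]
If $Y$ takes finitely many values, $K$ may instead be taken to be their number.
\end{lemma}

\begin{proof}
Write $N=(N'+N'')/\sqrt2$, with $N',N''$ independent and standard normal, and put $W'=W+(s/2)^{1/2}N'$. Let $L$ and $L'$ be the densities of $(W,Y)$ and $(W',Y)$ with respect to the products of their marginals. They exist and are positive, because $W$ and $W'$ have positive densities given $(Z,X)$.

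Given $(W,Y)$, the vector $N'$ has density $L'(W',Y)/L(W,Y)$ with respect to the standard normal law. By symmetry its conditional mean is $\zeta/\sqrt2$. A law with mean $v$ has relative entropy at least $|v|^2/2$ with respect to the standard normal law, and so
\[
|\zeta|^2/4\le E\{\log(L'/L)\mid W,Y\}.
\]
Since $E(1/L)=1$, the inequalities of Jensen and Cauchy--Schwarz give
\[
Ee^{|\zeta|^2/8}\le E\{(L'/L)^{1/2}\}\le(EL')^{1/2}.
\]
If $Y$ takes $K$ values, then $L'(w,y)\le1/P(Y=y)$, and hence $EL'\le K$.

In general, put $\theta^2=1-s/2$, and let $H_\alpha$, $\alpha\in\{0,1,\dots\}^n$, be the orthonormal Hermite polynomials. Mehler's formula gives
\[
L'(w,y)=\sum_\alpha\theta^{|\alpha|}H_\alpha(w/\theta)E\{H_\alpha(Z)\mid Y=y\},\qquad |\alpha|=\textstyle\sum_k\alpha_k.
\]
Now $EL'$ is the integral of $L'^2$ under the product of the marginals, so
\[
EL'=\sum_\alpha\theta^{2|\alpha|}E\bigl[E\{H_\alpha(Z)\mid Y\}^2\bigr].
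\]
As $Y$ is symmetric, $H_\alpha$ can be replaced here by its average over the permutation orbit $O$ of $\alpha$. That average has second moment $1/|O|$, so each orbit contributes at most $\theta^{2|\alpha|}$. Orbits correspond to integer partitions with at most $n$ parts. Therefore
\[
\log EL'\le-\sum_{\nu\ge1}\log(1-\theta^{2\nu})=\sum_{m\ge1}\frac{\theta^{2m}}{m(1-\theta^{2m})}\le\frac{\pi^2}6\,\frac{\theta^2}{1-\theta^2}\le\frac4s.\qedhere
\]
\end{proof}

The counting of Hermite polynomials by partitions is used by Elimelech and Huleihel (2024) to study the detection of correlation between shuffled samples.

\subsection{Step 5: Interpolation and orthogonality}

We use the interpolation of Slepian (1962) and Berman (1964). Smoothing by the nondegenerate part of the covariance, at the cost of a logarithmic integral, is familiar from Gaussian comparison on rectangles; see Fang and Koike (2021).

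Let $Y_i$ be a function of $T_i$ with $\{Y_i\ne0\}=A_i$. Let $F=F(Y_1,\dots,Y_p)$ take values in $[0,1]$, and put $\Psi(u)=E_uF$. Fix $u$ such that $R_u$ is nonsingular, and let $s=s(u)$ be half its smallest eigenvalue. Under $P_u$ we may write the rows as
\[
Z_i=W_i+s^{1/2}N_i.
\]
Here the array $W$ has independent $N(0,R_u-sI)$ columns, and the $N_i$ are standard normal $n$-vectors, independent of each other and of $(W,X)$.

The density $\varphi_u$ of the array $Z$ satisfies $\partial_u\varphi_u=\sum_{i<j}r_{ij}\sum_k\partial_{ik}\partial_{jk}\varphi_u$. It is also the convolution of the law of $W$ with the density of $s^{1/2}N$. Putting the derivatives on the latter, we obtain
\[
\Psi'(u)=s^{-1}\sum_{i<j}r_{ij}E_u\{F\langle N_i,N_j\rangle\}.
\]
Given $W$, the pairs $(N_i,Y_i)$ are independent. With $\zeta_i=E_u(N_i\mid W_i,Y_i)$, it follows that
\begin{equation}\label{deriv}
\Psi'(u)=s^{-1}E_u\Bigl\{F\sum_{i<j}r_{ij}\langle\zeta_i,\zeta_j\rangle\Bigr\}.
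\end{equation}
Given $W$, the $\zeta_i$ are independent and centred. Thus the variables $\langle\zeta_i,\zeta_j\rangle$, $i<j$, are orthogonal, and
\begin{equation}\label{orth}
s|\Psi'(u)|\le\sum_{i<j,\ i\sim j}E_u(|\zeta_i||\zeta_j|)+\Bigl\{\sum_{i<j,\ i\not\sim j}r_{ij}^2E_u(|\zeta_i|^2|\zeta_j|^2)\Bigr\}^{1/2}.
\end{equation}

Write $E^W$ and $P^W$ for conditioning on $W$. We claim that
\begin{equation}\label{rare}
E^W|\zeta_i|^m\le2E^W\{(1+|\zeta_i|^2)I(A_i)\},\qquad m=1,2.
\end{equation}
Given $W$, the vector $\zeta_i$ is constant on $A_i^c$, and
\[
v:=E^W\{\zeta_iI(A_i^c)\}=-E^W\{\zeta_iI(A_i)\}=E^W\{N_iI(A_i^c)\}.
\]
For $m=1$, the contribution of $A_i^c$ is $|v|\le E^W\{|\zeta_i|I(A_i)\}$. For $m=2$ it is $|v|^2/P^W(A_i^c)$. If $P^W(A_i)\le\frac12$, the Cauchy--Schwarz inequality bounds this by $E^W\{|\zeta_i|^2I(A_i)\}$. Otherwise the last expression for $v$ gives $|v|^2\le P^W(A_i^c)$, so the contribution is at most $1\le2P^W(A_i)$. This proves \eqref{rare}.

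Combine \eqref{rare} with conditional independence, H\"older's inequality and Lemma~\ref{lem3}. For $m=1,2$ and every $\delta\in(0,1)$,
\begin{align*}
E_u(|\zeta_i|^m|\zeta_j|^m)&\le4E_u\{(1+|\zeta_i|^2)(1+|\zeta_j|^2)I(A_i\cap A_j)\}\\
&\le C_\delta(1+\log K)^2P_u(A_i\cap A_j)^{1-\delta}.
\end{align*}
Let $\Phi$ denote the expression in braces in \eqref{main}. We use \eqref{pairs} and $w_{ij}\ge e^{-Ct^2}$, and let $\delta\downarrow0$ slowly. Then \eqref{orth} gives, uniformly in $u$ and $F$,
\begin{equation}\label{key}
|\Psi'(u)|\le e^{o(t^2)}\Phi/s(u),\qquad\text{provided }\log K\le e^{o(t^2)}.
\end{equation}

In case (a), $s(u)\ge e^{-o(t^2)}$ on $[0,1]$. Take $Y_i=T_iI(A_i)$ and $\log K=4/s$. Integrating \eqref{key} and adding \eqref{local} proves this case.

\subsection{Step 6: Singular correlation matrices}

If $\sum_{i<j}r_{ij}^2\le\frac18$, then $\|R-I\|\le\frac12$ and case (a) applies. Otherwise $\Phi\ge e^{-Ct^2}$, so negligible errors can be ignored from now on.

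Put $\eps_1=e^{-t^4}$ in case (b), and $\eps_1=\eps$ in case (c). Choose a grid $t=x_1<\dots<x_{K-1}=t^2$ of mesh at most $\eps_1$, with $K\le t^2/\eps_1+3$. Let $Y_i=\#\{l:T_i>x_l\}$. This takes at most $K$ values, and $\log K\le e^{o(t^2)}$. Since $s(u)\ge(1-u)/2$, \eqref{key} gives
\begin{equation}\label{cut}
|\Psi(1-s_0)-\Psi(0)|\le e^{o(t^2)}\Phi\log(1/s_0),\qquad 0<s_0<1.
\end{equation}
Couple $P_1$ and $P_{1-s_0}$ by keeping $X$ and replacing $Z$ by $\tilde Z=(1-s_0)^{1/2}Z+s_0^{1/2}N$, with $N$ an independent standard normal array. We bound the probability that $I(T_i>x)$ changes, for a grid point $x$.

\textit{Case} (c). The set of samples satisfying \eqref{cone} is convex, and $g_i$ is monotone. Given $X$, the corresponding set of vectors $Z_i$ therefore meets each line parallel to an axis in an interval. The probability that $Z_{ik}$ and $\tilde Z_{ik}$ lie on opposite sides of a given point is at most $Cs_0^{1/2}$. Changing the $n$ coordinates one at a time gives the bound $Cns_0^{1/2}$. Take $s_0=e^{-t^3}(Kn)^{-2}$.

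\textit{Case} (b). Put $G_i=n^{-1/2}\sum_kZ_{ik}$. The vector $G$ is independent of the $\sigma$-field $\mathcal G$ generated by $X$ and all the $Z_{ik}-n^{-1/2}G_i$. Each $S_i$ is $\mathcal G$-measurable, and
\begin{equation}\label{add}
T_i=(a_iG_i+n^{1/2}\bar X_i)/S_i,\qquad a\le a_i\le1.
\end{equation}
Hence $D=n^{1/2}\bar U_i-xS_i$ has a density bounded by $1/a$. Since $S_i$ is a seminorm of the sample, $E|\tilde D-D|\le Ct^2s_0^{1/2}$. The sign of $D$ thus changes with probability at most
\[
P(|D|\le s_0^{1/4})+P(|\tilde D-D|\ge s_0^{1/4})\le Ct^2s_0^{1/4}.
\]
Take $s_0=e^{-t^3}K^{-4}$.

In both cases $\log(1/s_0)\le e^{o(t^2)}$, and summing over $i$ and $x$ shows that $|\Psi(1)-\Psi(1-s_0)|$ is negligible. By \eqref{cut}, the laws of $(Y_i)$ under $P_1$ and $P_0$ are within distance $e^{o(t^2)}\Phi$. Values above $t^2$ have negligible probability. So $P_1$ and $P_0$ can be coupled with tolerance $\eps_1$ and failure probability at most $e^{o(t^2)}\Phi$. With \eqref{local}, this proves case (c).

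\subsection{Step 7: Exact agreement in the additive model}

Let $J=\{i:T_i>t\}$ and $\sigma=e^{-t^3}$. Let $\xi_1,\dots,\xi_p$ be independent and uniform on $[-1,1]$, and independent of the data. Put
\[
\mathcal Y=(J,(T_i)_{i\in J}),\qquad \mathcal Y^\sharp=(J,(T_i+\sigma\xi_i)_{i\in J}).
\]
By Step 6, the laws of $\mathcal Y^\sharp$ under $P_1$ and $P_0$ are within total variation distance $e^{o(t^2)}\Phi+p\eps_1/\sigma$, and the last term is negligible. It remains to compare $\mathcal Y$ with $\mathcal Y^\sharp$. We do this under $P_1$; for $P_0$, replace $R$ by $I$.

Call an index set \emph{good} if the corresponding principal submatrix of $R$ has no eigenvalue below $\frac12$. A set that is not good has $\sum r_{ij}^2>\frac18$, the sum being over its pairs $i<j$. By Markov's inequality and \eqref{pairs},
\begin{equation}\label{good}
P_1(J\text{ is not good})\le\min\Bigl\{1,\ 8\sum_{i<j}r_{ij}^2P_1(A_i\cap A_j)\Bigr\}\le e^{o(t^2)}\Phi.
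\end{equation}

Condition on $\mathcal G$ and $\xi$. As $ES_i^2\le1$, we may assume that $0<S_i\le\sigma^{-1/2}$ for all $i$, with negligible error. Write $G=R^{1/2}\Gamma$, with $\Gamma$ standard normal. By \eqref{add}, $A_i=\{G_i>\vartheta_i\}$ for numbers $\vartheta_i$ which are now fixed. Put $b=(2p\sigma)^{1/2}/a$, which is negligible. For each good set $J_0$ there is a vector $v_{J_0}$ with
\[
|v_{J_0}|\le b,\qquad (R^{1/2}v_{J_0})_i=\sigma\xi_iS_i/a_i\quad(i\in J_0).
\]
Let $\Omega_{J_0}$ be the set of values of $\Gamma$ for which $J=J_0$, $|\Gamma|\le b^{-1/2}$, and $|G_i-\vartheta_i|>b$ for all $i$.

The rows of $R^{1/2}$ are unit vectors, so translation by $v_{J_0}$ moves each $G_i$ by at most $b$. On $\Omega_{J_0}$ it therefore preserves $J$, and $\mathcal Y(\Gamma+v_{J_0})=\mathcal Y^\sharp(\Gamma)$. It multiplies the normal density by at least $1-2b^{1/2}$. The translated sets are disjoint, because they have different values of $J$. Hence, for every measurable set $\mathcal B$, conditionally,
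\[
P_1(\mathcal Y\in\mathcal B)\ge(1-2b^{1/2})\,P_1\Bigl(\mathcal Y^\sharp\in\mathcal B,\ \Gamma\in\bigcup_{J_0\text{ good}}\Omega_{J_0}\Bigr).
\]
The complement of the union has probability at most $2pb$ plus the probability that $J$ is not good. Averaging and using \eqref{good}, we find that $\mathcal Y$ and $\mathcal Y^\sharp$ are within total variation distance $e^{o(t^2)}\Phi$. With \eqref{local}, this proves case (b).\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Step 1: Independent pairs, and proof of Theorem \ref{thm2}}

Since $R=I$, the graph is a dependency graph for the $T_i$, and every pair counted in $\Lambda$ is an edge. Let $D$ be the maximal degree. Greedy colouring with $2D^2$ colours splits the edges into classes in which distinct edges are disjoint and are not joined by an edge. Split each class again by the sign of $\rho_{ij}$. One of the resulting classes carries at least $\Lambda/(4D^2)$ of the sum.

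Within this class the events $A_i\cap A_j$ are independent under both $P$ and $P_0$. If $\rho_{ij}\ge\delta$, their probabilities are $e^{o(t^2)}w_{ij}$ under $P$, by \eqref{two}, and $e^{-t^2+o(t^2)}$ under $P_0$. If $\rho_{ij}\le-\delta$, they are at most $e^{-(1+\delta)t^2+o(t^2)}$ under $P$, by \eqref{chern} with $x=y=1$, and equal $e^{o(t^2)}w_{ij}$ under $P_0$. Thus under one of the two laws the probabilities are $e^{o(t^2)}w_{ij}$, and under the other they are at most $e^{-ct^2}$ times as large.

Let $\Lambda'$ be the sum of the larger probabilities. If $\Lambda'>t$, discard edges until $t-1\le\Lambda'\le t$. The event that at least one pair exceeds jointly shows that
\[
\Delta_\infty(t)\ge1-e^{-\Lambda'}-e^{-ct^2}\Lambda'.
\]
Both assertions follow.\qed

\subsection{Step 2: Hermite coefficients of an exceedance}

We turn to Theorem~\ref{thm3}. The $A_i$ now have a common probability $q=e^{-t^2/2+o(t^2)}$. Put $f_i=I(A_i)-q$ and $\chi=E\{Z_{11}g(Z_{11})\}>0$. As a function of $r_{ij}$, the correlation $\rho_{ij}$ is nondecreasing with derivative $\chi^2$ at zero. So it has the sign of $r_{ij}$; also $|\rho_{ij}|\le|r_{ij}|$. Finally, $|r(\ell)|<1$ for $\ell\ge1$, since otherwise $r$ would not tend to zero.

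Only finitely many lags have $\rho_{1,1+\ell}>\eta/2$. Consequently
\[
\sum_{i<j}r_{ij}^2w_{ij}\le Cpe^{-t^2/(1+\rho)}+\Sigma_pe^{-t^2/(1+\eta/2)},
\]
which is at most $e^{-ct^2}$ in part (i). This proves (i).

For (ii) we use standard facts on Hermite expansions; see Janson (1997). For an event $A$ determined by a standard normal vector, let $\omega_\nu(A)$ be the squared norm of the component of $I(A)$ of degree $\nu$. Hypercontractivity gives
\begin{equation}\label{hyp}
\sum_{\nu\ge0}\delta^\nu\omega_\nu(A)\le P(A)^{2/(1+\delta)},\qquad 0<\delta<1.
\end{equation}
If $A$ and $A'$ are determined by jointly normal vectors whose canonical correlations are at most $\theta$, then
\begin{equation}\label{canon}
|\cov\{I(A),I(A')\}|\le\sum_{\nu\ge1}\theta^\nu\{\omega_\nu(A)\omega_\nu(A')\}^{1/2}.
\end{equation}
Write $\omega_\nu=\omega_\nu(A_1)$. We claim that
\begin{equation}\label{first}
q^2/4\le\omega_1\le q^2p^{o(1)}.
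\end{equation}
The upper bound follows from \eqref{hyp}. For the lower bound, apply \eqref{chern} with
\[
V=g(Z_{11}),\qquad V'=(1+\chi/4)h-Z_{11},\qquad x=1,\quad y=\chi.
\]
It gives $P(T>t,T'>t)\le\exp\{-(\frac12+\frac14\chi^2)t^2+o(t^2)\}$. Let $G=n^{-1/2}\sum_kZ_{1k}$. The sample standard deviation of the $Z_{1k}$ exceeds $1+\chi/8$ with negligible probability, and otherwise $G\le1$ implies $T'>t$ for large $t$. Hence $P(A_1,G\le1)\le q^{1+c}$. H\"older's inequality gives $E\{|G|I(A_1,G\le1)\}=o(q)$, and so $E\{GI(A_1)\}\ge q/2$. This proves \eqref{first}.

\subsection{Step 3: Levels below the short-range threshold}

Suppose that $t^2\le(1-\eta/2)(1+\rho)\log p$.

If $\rho=0$, some lag has negative correlation. Choose $\lceil t/q^2\rceil=o(p)$ disjoint pairs at that lag. Under $P_0$ some pair exceeds jointly with probability tending to one. Under $P$ the expected number of such pairs tends to zero, by \eqref{chern} with $x=y=1$.

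If $\rho>0$, let $\ell$ be a lag at which it is attained. By \eqref{two},
\[
q_2:=P(A_1\cap A_{1+\ell})\ge p^{-1+\eta/2-o(1)},\qquad q^2\le e^{-ct^2}q_2.
\]
Choose $\lceil t/q_2\rceil$ pairs at lag $\ell$, at mutual distances at least $p^{\eta/4}$. The canonical correlations between the Gaussian data of two such pairs are $O(p^{-\beta\eta/4})$. By \eqref{canon}, and \eqref{hyp} with $\delta$ small, the indicators of their joint exceedances have covariance $o(q_2^2)$. Chebyshev's inequality shows that, under $P$, some pair exceeds jointly with probability tending to one. Under $P_0$ the expected number tends to zero.

In both cases $\Delta_\infty(t)\to1$.

\subsection{Step 4: Reduction to small correlations}

In the remaining case of (ii),
\[
(1-\eta/2)\log p<t^2\le(1-\eta)\log\Sigma_p.
\]
Hence $\Sigma_p\ge p^{1+\eta/2}$ and $q^2\Sigma_p\ge p^{\eta-o(1)}$. Put $\ell_0=\lceil p^{\eta/4}\rceil$. Pairs at distance at most $\ell_0$ contribute at most $p\ell_0=o(\Sigma_p)$ to $\Sigma_p$.

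Select each index independently with probability $1/\ell_0$, and retain those selected indices that have no other selected index within distance $\ell_0$. A pair at distance greater than $\ell_0$ is retained with probability at least $c\ell_0^{-2}$. So there is a deterministic set $J$, with gaps greater than $\ell_0$, for which $b^2:=\sum_{i\ne j\in J}r_{ij}^2\ge c\Sigma_p/\ell_0^2$. For some constant $c_0>0$ we then have
\begin{equation}\label{small}
qb\ge p^{c_0},\qquad \max_{i\ne j\in J}|r_{ij}|\le p^{-c_0}.
\end{equation}

From now on all indices lie in $J$. Let $B=R_{JJ}-I$ and $\lambda=\|B\|\le b$, and let $|B|$ be the matrix of absolute values of the entries of $B$. The diagonal of the matrix inequality $R_{JJ}^2\preceq(1+\lambda)R_{JJ}$ gives the first of the bounds
\begin{equation}\label{matrix}
\sum_{j\ne i}r_{ij}^2\le\lambda,\qquad \tr|B|^3\le b^3,\qquad \tr|B|^4\le b^4,\qquad \tr B^4\le\lambda^2b^2.
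\end{equation}
The others hold because $B$ and $|B|$ have Frobenius norm $b$.

For $m\le4$ distinct indices, the diagram formula writes $E(f_{i_1}\cdots f_{i_m})$ as a sum over multigraphs on these indices with no loops and no isolated vertices. Let such a graph have edge multiplicities $\nu_e$ and vertex degrees $\nu_v$. Its term is $\prod_e(r_e^{\nu_e}/\nu_e!)$ times a contraction of Hermite coefficient tensors, whose norms are $(\nu_v!\,\omega_{\nu_v})^{1/2}$. The formula extends from polynomials to our bounded function $f$ as follows. Both sides are unchanged if the correlations are multiplied by $4$ and $f$ is replaced by $z\mapsto Ef(z/2+\sqrt3N/2)$, and the Hermite series of this function converges in $L^4$.

By the Cauchy--Schwarz inequality, a contraction is at most the product of the norms. Also $\nu_v!\le3^{\nu_v}\prod_{e\ni v}\nu_e!$. By \eqref{hyp}, each term is therefore at most
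\[
q^{m/(1+\delta)}\prod_e(3|r_e|/\delta)^{\nu_e}
\]
in absolute value. Sum the geometric series using \eqref{small}, and let $\delta\downarrow0$ slowly. For a given multigraph $\mathcal H$ with at most three edges, we obtain
\begin{equation}\label{diag}
\sum_{\text{graphs containing }\mathcal H}|\text{term}|\le q^mp^{o(1)}\prod_{e\in\mathcal H}|r_e|.
\end{equation}
In particular, for $i\ne j$,
\begin{equation}\label{cov}
E(f_if_j)=\omega_1r_{ij}+O(q^2p^{o(1)}r_{ij}^2).
\end{equation}

\subsection{Step 5: Detecting the dependence}

Suppose first that $\lambda\ge p^{-c_0/2}b$, so that $q\lambda\to\infty$. Since $B\succeq-I$, the number $\lambda$ is the largest eigenvalue of $B$. Let $v$ be a corresponding unit eigenvector, and put $Q_1=\sum v_if_i$.

Under $P$, the component of $Q_1$ of degree one is normal, with variance $\omega_1(1+\lambda)\ge q^2\lambda/4$. By \eqref{cov} and \eqref{small}, the remainder has variance at most
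\[
q+q^2p^{o(1)}\sum_{i\ne j}|v_iv_j|r_{ij}^2\le q+q^2p^{-c_0+o(1)}b=o(q^2\lambda).
\]
Thus $Q_1/\{\omega_1(1+\lambda)\}^{1/2}$ is asymptotically standard normal under $P$. Under $P_0$ it tends to zero in probability, because there $\var Q_1\le q$. Hence $\Delta_\infty(t)\to1$.

Suppose now that $\lambda<p^{-c_0/2}b$, and put $Q_2=\sum_{i\ne j}r_{ij}f_if_j$. Under $P_0$ this has mean zero and variance at most $2q^2b^2$. Under $P$ its mean is at least $q^2b^2/5$, by \eqref{first}, \eqref{small} and \eqref{cov}. Since $qb\to\infty$, it suffices to show that, under $P$,
\begin{equation}\label{var}
\var Q_2=\sum_{i\ne j}\sum_{l\ne m}r_{ij}r_{lm}\cov(f_if_j,f_lf_m)=o(q^4b^4).
\end{equation}
We use \eqref{matrix}, \eqref{diag} and the identity $f_i^2=(1-2q)f_i+q(1-q)$. Factors $p^{o(1)}$ are omitted from the following bounds.

\textit{Equal pairs.} Here $E(f_i^2f_j^2)$ is at most $q^2$, and the contribution is at most $q^2b^2$.

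\textit{One common index}, say $l=i$. A graph on $\{i,j,m\}$ without isolated vertices contains either $jm$, or both $ij$ and $im$. The covariance is thus at most $q^3(|r_{jm}|+|r_{ij}r_{im}|)$ in absolute value. The contribution is at most $q^3(b^3+\lambda b^2)$.

\textit{Four distinct indices.} The covariance is the sum over those graphs that have an edge between $\{i,j\}$ and $\{l,m\}$. A minimal edge cover of four vertices is a perfect matching or a star, so every such graph is of one of three kinds.
\begin{itemize}
\item It is one of the matchings $\{il,jm\}$ and $\{im,jl\}$. Each contributes $\omega_1^2\sum r_{ij}r_{jm}r_{ml}r_{li}$, summed over distinct indices. The other terms of $\tr B^4$ are nonnegative, so this is at most $q^4\lambda^2b^2$.
\item It contains a perfect matching and a further, possibly repeated, edge. These graphs contribute at most $p^{-c_0}q^4(b^4+\tr|B|^4)\le2p^{-c_0}q^4b^4$.
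\item It contains a star, say $\{ij,il,im\}$. These graphs contribute at most $q^4\sum r_{ij}^2|r_{il}r_{lm}r_{mi}|\le q^4\lambda b^3$.
\end{itemize}
By \eqref{small} and the assumption on $\lambda$, every contribution is at most $p^{-c_0/2+o(1)}q^4b^4$. This proves \eqref{var}. Chebyshev's inequality now gives $\Delta_\infty(t)\to1$, which completes the proof of Theorem~\ref{thm3}.\qed

\end{document}
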